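\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\let\eps\varepsilon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\G{\Gamma}
\def\cT{\mathcal T}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\fg{\mathfrak g}
\def\sprod{\sideset{}{^*}\prod}
\def\ssum{\sideset{}{^*}\sum}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Telescoping identities and the supercongruences of Long and van Hamme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We derive exact $p$-adic identities between truncations of a hypergeometric
series. They extend two supercongruences of Long, one of them conjectured by
van Hamme, to the modulus $p^{5r}$, and they carry the other from fourth powers
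to all even powers. In particular, we prove Long's conjecture on sixth powers.
For $p>5$ we sharpen it to a three-term congruence modulo $p^{6r-2}$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $\eps=(-1)^{\frac{p-1}2}$, and $n$ is a positive
odd integer. Congruences are taken in $\Z_p$. With
$(a)_k=a(a+1)\cdots(a+k-1)$, put $c(2k+1)=(\frac12)_k/k!$ and
\[
S_d(n)=\sum_{k=0}^{\frac{n-1}2}(4k+1)\left(\frac{(\frac12)_k}{k!}\right)^d,\qquad
J(n)=\sum_{k=0}^{\frac{n-1}2}\frac{6k+1}{4^k}\left(\frac{(\frac12)_k}{k!}\right)^3 .
\]
Long \cite[Theorems 1--3]{Long} proved that, for $p>3$ and $r\ge1$,
\begin{align}
S_4(p^r)&\equiv p^r \mod p^{r+3},\label{eq:L1}\\
S_6(p)&\equiv p\,a_p \mod p^4,\label{eq:L2}\\
J(p)&\equiv \eps p \mod p^4.\label{eq:L3}
\end{align}
Here $a_m$ is the $m$th coefficient of the weight $4$ newform
$\eta(2z)^4\eta(4z)^4$. The congruence \eqref{eq:L3} had been predicted by van
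Hamme \cite{vH}. Long also conjectured \cite[Conjecture 1]{Long} that, for $p>3$,
\begin{equation}\label{eq:Lconj}
S_6(p^r)\equiv p^r a_{p^r} \mod p^{r+3}.
\end{equation}

Later work refined \eqref{eq:L1} and \eqref{eq:L3} in two ways. Swisher
\cite[(C.3), (J.3)]{Swisher} conjectured that
\begin{equation}\label{eq:Sw}
S_4(p^r)-pS_4(p^{r-1})\equiv J(p^r)-\eps pJ(p^{r-1})\equiv0 \mod p^{4r},
\end{equation}
and Guo \cite{Guo} proved this modulo $p^{3r}$; see also \cite{GZ}. In the other
direction, Wang and Hu \cite{WH} found one more $p$-adic digit in \eqref{eq:L1}:
\[
S_4(p^r)\equiv p^r+\tfrac76p^{r+3}B_{p-3} \mod p^{r+4},
\]
where $B_k$ is the $k$th Bernoulli number. For \eqref{eq:L3}, Sun \cite{Sun}
conjectured that
\begin{equation}\label{eq:Sun}
\frac{J(pn)-\eps pJ(n)}{(pn)^4\,2^{1-n}c(n)^3}\equiv\frac{7\eps}{24}B_{p-3} \mod p,
\end{equation}
and Mao and Sun \cite{MS} settled the case $n=1$. We know of no earlier proof of
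\eqref{eq:Lconj}, or of \eqref{eq:Sun} for general $n$.

To state our results, let $\zeta_p(3)=\lim_{s\to\infty}\frac12B_{(p-1)p^s-2}$ be
the Kubota--Leopoldt zeta value. For $p>3$, Kummer's congruences show that
$\zeta_p(3)\in\Z_p$ and $\zeta_p(3)\equiv\frac13B_{p-3}\bmod p$.

\begin{theorem}\label{thm:1}
For $p>3$ and every positive odd $n$,
\[
S_4(pn)\equiv pS_4(n)+\tfrac72\zeta_p(3)(pn)^4c(n)^4 \mod (pn)^5c(n)^4 .
\]
\end{theorem}

\begin{theorem}\label{thm:2}
Long's conjecture \eqref{eq:Lconj} holds for all $p>3$ and $r\ge1$. Moreover,
for $p>5$, $r\ge1$ and every positive odd $n$,
\begin{equation}\label{eq:three}
S_6(np^r)-pa_pS_6(np^{r-1})+p^5S_6(np^{r-2})\equiv0 \mod p^{6r-2},
\end{equation}
where $S_6$ is zero at non-integers. For $p=5$ the same holds modulo $5^{6r-3}$.
If $n=1$ and $r\ge2$, the left side has valuation exactly $6r-2$ for $p=7$, and
exactly $6r-3$ for $p=5$.
\end{theorem}

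\begin{theorem}\label{thm:3}
For $p>3$ and every positive odd $n$,
\[
J(pn)\equiv\eps pJ(n)+\tfrac78\eps\,\zeta_p(3)(pn)^4\,2^{1-n}c(n)^3 \mod (pn)^5c(n)^3 .
\]
In particular, Sun's conjecture \eqref{eq:Sun} holds.
\end{theorem}

\begin{theorem}\label{thm:4}
Let $d=2h\ge4$ be even and let $p$ be any odd prime. There are rational integers
$\sigma_1,\dots,\sigma_{h-1}$, given by Gauss sums, such that for all
$r\ge h-1$ and every positive odd $n$,
\[
S_d(np^r)+\sigma_1S_d(np^{r-1})+\dots+\sigma_{h-1}S_d(np^{r-h+1})\equiv0
\mod p^{dr-\delta}.
\]
Here $\delta=h(h-2)-\lfloor\frac{h-1}2\rfloor$ if $p>d$, and $\delta=d(h-1)$
otherwise.
\end{theorem}

For $n=p^{r-1}$ the number $c(n)$ is a $p$-adic unit. So Theorems \ref{thm:1} and
\ref{thm:3} determine both differences in \eqref{eq:Sw} modulo $p^{5r}$. They
also show that these differences have valuation exactly $4r$ whenever
$p\nmid B_{p-3}$.

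Our method adapts Dwork's Frobenius operator and trace formula \cite{Dwork} to
difference equations. Reduction of polynomials modulo telescoping terms,
together with the symmetry in $4k+1$, was applied to supercongruences by Hou, Mu
and Zeilberger \cite{HMZ}. The idea that a symmetry produces supercongruences by
creating gaps among the Hodge numbers comes from Roberts and Rodriguez Villegas
\cite{RRV}. An argument of a similar shape to ours, with a quotient space and a
convergent primitive, was recently given by Zheng \cite{Zheng} for an
Ap\'ery-like sequence.

\section{Preliminaries}

Let $v$ be the $p$-adic valuation and put $\nabla F(x)=F(x)-F(x-2)$. The letter
$M$ denotes a power of $p$. Limits are taken as $M\to\infty$, so that $M\to0$ in
$\Z_p$. Limits of power series are coefficientwise unless we say otherwise. A
star restricts a sum or product to indices prime to $p$. We write $\Z_p[[px]]$
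for the ring of series $\sum b_kp^kx^k$ with $b_k\in\Z_p$.

\subsection{Hypergeometric terms}
Set $c(x)=0$ for negative odd $x$. Then
\begin{equation}\label{eq:rec}
(x-2)c(x-2)=(x-1)c(x)
\end{equation}
for all odd $x$. Consider the following elements of $1+X\Z_p[[X]]$:
\[
Q_M(X)=\sprod_{0<j<M}\Bigl(1+\frac Xj\Bigr)^{(-1)^{j+1}},\qquad
A_M(X)=\sprod_{0<j<M,\ 2\mid j}\Bigl(1-\frac Xj\Bigr).
\]
Cut the product $Q_{pM}$ into $p$ blocks of length $M$. Modulo $M$ the blocks are
alternately $Q_M$ and $Q_M^{-1}$, so $Q_{pM}\equiv Q_M\bmod M$. Let $Q=\lim Q_M$
and define
\[
W=\eps Q^{1/2}\in\eps+X\Z_p[[X]],\qquad V(x)=2^{(1-p)x}W(px),
\]
where $2^{(1-p)x}$ is the $p$-adic power series $\exp(-x\log 2^{p-1})$.

\begin{lemma}\label{lem:W}
\textup{(i)} $A_M\to\eps W$, and $W(X)W(-X)=1$.

\textup{(ii)} $c(pn)=W(pn)c(n)$.

\textup{(iii)} $V(2k)=\eps\binom{2k}k\big/\binom{2pk}{pk}$ for integers $k\ge1$,
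and $V(x)=\eps+O(x^3)$.
\end{lemma}

\begin{proof}
(i) Let $P_M=\prod^*_{0<j<M}(1+X/j)$. Replacing each odd $j$ by $M-j$ gives
\[
Q_M\equiv A_M(X)/A_M(-X),\qquad P_M\equiv A_M(X)A_M(-X) \mod M.
\]
For a fixed power $M_0$ of $p$ we have $P_M\equiv P_{M_0}^{M/M_0}\bmod M_0$, and
the right side tends to $1$. Hence $P_M\to1$ and $A_M^2\to Q$, which proves (i).

(ii) For a positive multiple $N$ of $p$ put $u(N)=\prod^*_{0<j<N}j^{(-1)^{j+1}}$.
Pairing $j$ with $M-j$ gives $u(M)\equiv\eps\bmod M$. Cutting the product
$u(N+M)$ once at $N$ and once at $M$, we find
\[
u(N)\bigl(u(M)Q_M(N)\bigr)^{(-1)^N}=u(N+M)\equiv u(M)/u(N) \mod M.
\]
So $W(N)^2$ equals $u(N)^2$ for odd $N$ and $u(N)^{-2}$ for even $N$. Modulo $p$
we have $u(N)\equiv\eps^{N/p}$ and $W(N)\equiv\eps$. Therefore $W(N)=u(N)$ for
odd $N$, and $W(N)=\eps/u(N)$ for even $N$. Since
$c(n)=\prod_{0<j<n}j^{(-1)^{j+1}}$, we have $c(pn)=u(pn)c(n)$.

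(iii) Likewise $u(2pk)=c(2pk+1)/c(2k+1)$, which gives $V(2k)$. Thus
\[
\eps/V(2M)=\sprod_{0<j<pM}(1+pM/j)\equiv1 \mod M^2,
\]
as one sees by pairing $j$ with $pM-j$. Hence $V'(0)=0$. The relation
$V(x)V(-x)=1$ then gives $V''(0)=0$.
\end{proof}

For $0\le i<p$ put
\[
\omega_i(x)=W(px)\prod_{l=1}^i\frac{px-2l+1}{px-2l}\in\Z_p[[px]].
\]
By Lemma \ref{lem:W} and \eqref{eq:rec},
\begin{equation}\label{eq:omega}
c(pn-2i)=\omega_i(n)c(n).
\end{equation}

\subsection{The $p$-adic Gamma function}
Let $q=p^s$. For $a=i_1p^{s-1}+\dots+i_s$ with $0\le i_l<p$, put
\[
w_a(x)=\omega_{i_1}(x_0)\cdots\omega_{i_s}(x_{s-1}),\qquad
x_0=x,\quad x_l=px_{l-1}-2i_l.
\]
Put also $w_q(x)=\frac{x-1}{x-2}w_0(x-2)$. Then $c(qn-2a)=w_a(n)c(n)$ for
$0\le a\le q$ and all odd $n\ge3$. So \eqref{eq:rec} gives
\begin{equation}\label{eq:wrec}
(qx-2a)w_a(x)=(qx-2a+1)w_{a-1}(x)\qquad(1\le a\le q).
\end{equation}

Morita's function $\G_p$ is continuous on $\Z_p$ and satisfies
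$\G_p(x)\G_p(1-x)=\pm1$. The quotient $\G_p(x+1)/\G_p(x)$ is $-x$ if $x$ is a
unit and $-1$ otherwise. Fix $\pi$ with $\pi^{p-1}=-p$, and let $\psi$ be the
associated additive character of $\F_p$. Write $[t]$ for the Teichm\"uller lift
and $\{\alpha\}$ for the fractional part. For $\alpha\in\frac1{q-1}\Z$, the
Gross--Koblitz formula \cite{GK} states that
\[
\fg_q(\alpha):=\sum_{t\in\F_q^\times}[t]^{-(q-1)\alpha}\psi(\Tr t)
=-\pi^{(p-1)\sum_{l=1}^s\{p^l\alpha\}}\prod_{l=1}^s\G_p(\{p^l\alpha\}).
\]

\begin{lemma}\label{lem:gauss}
For $d=2h$, the numbers
\[
N_q=\frac1{q-1}\sum_{a=0}^{q-2}w_a\Bigl(\frac{2a}{q-1}\Bigr)^d,\qquad
N_q'=\frac1{q+1}\sum_{a=0}^{q}w_a\Bigl(\frac{2a+1}{q+1}\Bigr)^d
\]
are rational integers of absolute value at most $q^h$.
\end{lemma}

\begin{proof}
For $\alpha\in\Z_p$ and $\alpha'=p\alpha-i$ we have
\begin{equation}\label{eq:gam}
\omega_i(2\alpha)=\pm\frac{\G_p(\alpha')\G_p(\frac12-\alpha')}{\G_p(\frac12)}\cdot
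\begin{cases}1,&i\le\frac{p-1}2,\\ p(\alpha-\frac12),&i>\frac{p-1}2.\end{cases}
\end{equation}
For odd $2\alpha\ge3$ this follows from \eqref{eq:omega} by separating the
factors divisible by $p$. The square of \eqref{eq:gam} extends to all $\alpha$ by
continuity.

Now let $\alpha\in[0,1)$ be a $p$-integral rational, and take
$i=\lfloor p\alpha\rfloor$, so that $\alpha'=\{p\alpha\}$. Put $\kappa(\alpha)=1$
if $\alpha\le\frac12$, and $\kappa(\alpha)=p(\alpha-\frac12)$ otherwise. Put
\[
\gamma(\alpha)=p^{\alpha+\{\frac12-\alpha\}-\frac12}\,
\G_p(\alpha)\G_p(\{\tfrac12-\alpha\})/\G_p(\tfrac12).
\]
By the functional equation of $\G_p$, \eqref{eq:gam} becomes
$\omega_i(2\alpha)=\pm\gamma(\alpha')\kappa(\alpha)/\kappa(\alpha')$. Indeed, if
$i\ne\frac{p-1}2$, then $\frac12-\alpha'$ is a unit and the last factor in
\eqref{eq:gam} is $\kappa(\alpha)$. If $i=\frac{p-1}2$, then
$\alpha'-\frac12=p(\alpha-\frac12)$. Multiplying $s$ such relations gives
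\[
w_{\lfloor q\alpha\rfloor}(2\alpha)
=\pm\frac{\kappa(\alpha)}{\kappa(\{q\alpha\})}\prod_{l=1}^s\gamma(\{p^l\alpha\}).
\]
If $\alpha=\frac a{q-1}$, then $q\alpha=a+\alpha$, and we obtain
\[
w_a(2\alpha)=\pm\fg_q(\alpha)\fg_q(\tfrac12-\alpha)/\fg_q(\tfrac12).
\]
If $\alpha=\frac{2a+1}{2q+2}$, then $q\alpha=a+\frac12-\alpha$ and
$\alpha\neq\frac12$. For $\alpha<\frac12$ we have $\lfloor q\alpha\rfloor=a$, and
both values of $\kappa$ are $1$. For $\alpha>\frac12$ we have
$\lfloor q\alpha\rfloor=a-1$, and their quotient is
$\frac{2\alpha-1}{2-2\alpha}=-w_{a-1}(2\alpha)/w_a(2\alpha)$ by \eqref{eq:wrec}.
Since $\{p^{l+s}\alpha\}=\{\frac12-p^l\alpha\}$, both cases give
\[
w_a(2\alpha)=\pm\fg_{q^2}(\alpha)/\fg_q(\tfrac12).
\]

Let $K=\F_q\times\F_q$ for $N_q$, and $K=\F_{q^2}$ for $N_q'$. The numerators
above are the Gauss sums of all characters of $K^\times$ that restrict to the
quadratic character $\chi$ of $\F_q^\times$. By orthogonality, $N_q$ or $N_q'$
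equals
\[
\fg_q(\tfrac12)^{-d}
\sum_{\substack{t_1,\dots,t_d\in K^\times\\ t_1\cdots t_d\in\F_q^\times}}
\chi(t_1\cdots t_d)\,\psi\bigl(\Tr(t_1+\dots+t_d)\bigr).
\]
As $d$ is even, scaling all $t_j$ by an element of $\F_p^\times$ shows that the
sum is Galois invariant. It is therefore a rational integer. Also
$\fg_q(\frac12)^d=\pm q^h$. So $N_q,N_q'\in\Z[1/p]\cap\Z_p=\Z$. Each Gauss sum of
$K$ has complex absolute value at most $q$, which gives the bound.
\end{proof}

\subsection{Two telescoping identities}
For $m\ge0$ define
\begin{gather*}
\Pi_m(x)=\prod_{l=1}^m\Bigl(1-\frac x{2l}\Bigr),\qquad
t_m(x)=\Pi_m(x)^3\Big/\prod_{l=0}^m\Bigl(1-\frac x{2l+1}\Bigr),\\
F_m(x)=-x+x^3\sum_{j=1}^m\frac{(x-4j)t_{j-1}(x)}{8j^3},\qquad
U_m(x)=\sum_{j=0}^m\binom{x/2}j^2 .
\end{gather*}
Note that
\begin{equation}\label{eq:shift}
\frac{\Pi_m(x-2)}{\Pi_m(x)}=\frac{x-2m-2}{x-2},\qquad
\frac{t_m(x-2)}{t_m(x)}=\frac{(x-1)(x-2m-2)^3}{(x-2)^3(x-2m-3)}.
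\end{equation}
The second identity below is a terminating form of a WZ relation of Guillera
\cite{Gui}.

\begin{lemma}\label{lem:tel}
We have $\nabla F_m=(2x-2m-2)t_m$ and
\[
xU_m(x)-4(x-1)U_m(x-2)=-(3x-4m-4)\Pi_m(x)^2 .
\]
\end{lemma}

\begin{proof}
Both hold for $m=0$. Subtract the case $m-1$ from the case $m$. After division
by $t_{m-1}/(8m^3)$, the first identity becomes
\[
x^3(x-4m)+16m^3(x-m)=(x-2m)^3\,\frac{(x-1)(x-4m-2)+(4m+2)(x-m-1)}{x-2m-1}.
\]
Both sides equal $(x-2m)^3(x+2m)$. For the second identity, use
$\binom{x/2-1}m=\pm\Pi_m$ and $\binom{x/2}m=\pm\frac x{2m}\Pi_{m-1}$. It reduces
to $(x+4m)(x-2m)^2=x^3-4m^2(3x-4m)$.
\end{proof}

From now on we write $M=2m+1$ and $pM=2m'+1$.

\begin{lemma}\label{lem:lim}
For $0\le i<p$, the quotients $\Pi_{m'}(px-2i)/\Pi_m(x)$ and
$t_{m'}(px-2i)/t_m(x)$ lie in $\Z_p[[px]]$. They tend to $\eps\omega_i$ and
$\omega_i^4$ respectively.
\end{lemma}

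\begin{proof}
For $i=0$ the factors with index divisible by $p$ cancel. The first quotient is
then $A_{pM}(px)$. The second is congruent to $A_{pM}(px)^3/A_{pM}(-px)$ modulo
$M\Z_p[[px]]$. Lemma \ref{lem:W}(i) gives the limits. For $i>0$, apply
\eqref{eq:shift} $i$ times.
\end{proof}

\subsection{A harmonic sum}
Let $H(M)=\sum^*_{0<j<M/2}j^{-2}$.

\begin{lemma}\label{lem:harm}
For $p>3$ we have $H(M)/M\to7\zeta_p(3)$.
\end{lemma}

\begin{proof}
Take $k=(p-1)M^2/p-2$, so that $k+1$ is an odd $p$-adic unit. Recall that
$B_j(\frac12)=(2^{1-j}-1)B_j$ lies in $p^{-1}\Z_p$ and vanishes for odd $j$.
Expanding the Bernoulli polynomial at $\frac12$ gives
\[
H(M)\equiv\sum_{j=1}^mj^k=\frac{B_{k+1}(\frac12+\frac M2)}{k+1}
\equiv\frac M2(2^{1-k}-1)B_k \mod M^2 .
\]
Finally, $2^{1-k}\to8$ and $B_k/2\to\zeta_p(3)$.
\end{proof}

\subsection{Some $p$-adic analysis}
Let $\cT$ be the Banach algebra of series in $\Q_p[[x]]$ whose coefficients tend
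to $0$, and let $\cT^\circ=\cT\cap\Z_p[[x]]$. Consider an operator
\[
Dg=a(x)g(x)-b(x)g(x-2),\qquad a,b\in\Z_p[x].
\]
Assume that $Dx^j$ has degree $j+\ell$ for all $j\ge0$, with leading coefficient
$\lambda_j$. Put $\Lambda_k=\prod_{0\le j\le k-\ell}\lambda_j$. Removing leading
terms one at a time, we can write each polynomial $f$ uniquely as
\begin{equation}\label{eq:red}
f=Rf+DLf,\qquad \deg Rf<\ell,
\end{equation}
with polynomials $Rf$ and $Lf$. Here $\deg Lx^k\le k-\ell$, and both $Rx^k$ and
$Lx^k$ have coefficients in $\Lambda_k^{-1}\Z_p$.

\begin{lemma}\label{lem:red}
The maps $R$ and $L$ extend termwise, with values in $\cT$, to the series
$f=\sum f_kx^k$ with $f_k/\Lambda_k\to0$, and \eqref{eq:red} still holds.

\textup{(i)} If $g=\sum g_jx^j$ and $g_j/\Lambda_{j+\ell}\to0$, then $RDg=0$ and
$LDg=g$.

\textup{(ii)} Let $D_M$ be operators of this kind, with the same $\ell$, whose
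coefficients tend to those of $D$. Let $f_M\to f$, and suppose that
$f_{M,k}/\Lambda_{M,k}\to0$ as $k\to\infty$, uniformly in $M$. Then $R_Mf_M\to Rf$
and $L_Mf_M\to Lf$ in the norm of $\cT$.
\end{lemma}

\begin{proof}
Both maps are bounded for the norm $\sup_k|f_k/\Lambda_k|$ on the source. In (i),
the series $\sum g_jDx^j$ converges to $Dg$ in this norm. In (ii), the tails are
uniformly small, and $R_Mx^k\to Rx^k$ and $L_Mx^k\to Lx^k$ for each $k$.
\end{proof}

Next put
\[
\Omega=\{x\in\C_p:|x-j|>1/p\text{ for all }j\in\Z\},\qquad
\cA=\{x\in\C_p:1<|x|<p^{1/2}\}.
\]
If $x\in\cA$, then $x$ and all $px+j$ with $j\in\Z$ lie in $\Omega$. For a
function analytic on $\cA$, let $\Res$ denote its Laurent coefficient of
$x^{-1}$. This is unchanged by integer translations of $x$, and it changes sign
under $x\mapsto1-x$.

Let $\cO$ be the ring of rigid analytic functions on $\Omega$ that are
meromorphic at infinity. By the Mittag-Leffler theorem \cite[Chapter 6]{Robert},
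each $\phi\in\cO$ is a polynomial plus
\[
\sum_{i=0}^{p-1}\sum_{k\ge1}\beta_{ik}(x+2i)^{-k},
\]
where the $i$th series converges for $|x+2i|>1/p$. It follows that
\begin{equation}\label{eq:res}
\Res\phi=\sum_i\beta_{i1}=p\sum_{i=0}^{p-1}\Res\phi(px-2i).
\end{equation}

\begin{lemma}\label{lem:prim}
If $\phi\in\cO$ and $\Res\phi=0$, then $\phi\in\nabla\cO$.
\end{lemma}

\begin{proof}
The space $\nabla\cO$ contains all polynomials and all differences
$\xi(x+2i)-\xi(x)$ with $\xi\in\cO$. So we may assume that
$\phi=\sum_{k\ge2}\beta_kx^{-k}$. Then $\phi=\xi'$, where $\xi$ is a series in
$1/x$ converging for $|x|>1/p$. Since $|B_j|\le p$, the Euler--Maclaurin series
\[
G=\sum_{j\ge0}B_j(2p)^{j-1}\xi^{(j)}/j!
\]
converges uniformly on $|x|\ge\rho$ for each $\rho>1/p$. Taylor's formula gives
$G(x+2p)-G(x)=\xi'(x)$. Hence $\phi=\nabla\sum_{i=1}^pG(x+2i)$.
\end{proof}

The following function plays the role of $c(x)^2$ away from $\Z_p$.

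\begin{lemma}\label{lem:theta}
The products $\theta_M(x)=\prod_{j=0}^{M-1}(x+j)^{(-1)^{j+1}}$ converge on
$\Omega$ to a function $\theta\in\cO$, with $\theta=x^{-1}+O(x^{-2})$ at
infinity. It satisfies
\begin{gather}
\theta(x)\theta(x+1)=x^{-2},\qquad \theta(1-x)=-\theta(x),\label{eq:th1}\\
\omega_i(x)^2\theta(x)=\eps p\,\theta(px-2i)\qquad(x\in\cA,\ 0\le i<p).\label{eq:th2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\theta_{pM}(x)=\prod_{a=0}^{p-1}\theta_M(x+aM)^{(-1)^a}$. Also
$|\theta_M(x+aM)/\theta_M(x)-1|<p|M|$ on $\Omega$ for $a\in\Z$. So
$\theta_{pM}/\theta_M\to1$ uniformly on $\Omega\cup\{\infty\}$, which gives the
first claim. Now pass to the limit in
\begin{gather*}
\theta_M(x)\theta_M(x+1)=\frac1{x(x+M)},\qquad \theta_M(1-x)=-\theta_M(x-M),\\
p\,\theta_{pM}(px)=u(pM)Q_{pM}(px)\theta_M(x),
\end{gather*}
with $u$ as in the proof of Lemma \ref{lem:W}. This gives \eqref{eq:th1} and the
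case $i=0$ of \eqref{eq:th2}. The other cases follow from
$(x-2)^2\theta(x-2)=(x-1)^2\theta(x)$, which is a consequence of \eqref{eq:th1}.
\end{proof}

\section{Another proof of \eqref{eq:L1}}\label{sec:3}

The plan is to add up the terms of a truncated series in blocks of $p$, and then
to reduce the block sum modulo telescoping terms. This leaves a finite matrix
and a boundary term. We set it up for all even $d=2h\ge4$, and illustrate it with
$d=4$.

For $f,g\in\cT$ define
\begin{gather*}
\Sigma_f(n)=\sum_{x=1,3,\dots,n}f(x)c(x)^d,\qquad
\Psi f(x)=\sum_{i=0}^{p-1}\omega_i(x)^df(px-2i),\\
Dg(x)=x^dg(x)-(x-1)^dg(x-2).
\end{gather*}
Then $S_d=\Sigma_y$, where $y=2x-1$. By \eqref{eq:omega} and \eqref{eq:rec},
\begin{equation}\label{eq:sums}
\Sigma_f(pn)=\Sigma_{\Psi f}(n),\qquad \Sigma_{Dg}(n)=n^dc(n)^dg(n).
\end{equation}
Put $\tau=\theta^h$. Lemma \ref{lem:theta} gives the analogous formulas on $\cA$,
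\begin{equation}\label{eq:tau}
\tau\,\Psi f=(\eps p)^h\sum_{i=0}^{p-1}(f\tau)(px-2i),\qquad
\tau\,Dg=\nabla(x^d\tau g),
\end{equation}
for polynomials $f$ and for series $g$ converging on $|x|<p^{1/2}$.

For this $D$ we have $\ell=d-1$ and $\lambda_j=2(j+h)$. So
\begin{equation}\label{eq:den}
v(\Lambda_k)\le v\bigl((k-h+1)!\bigr)\le\Bigl\lfloor\frac{k-h}{p-1}\Bigr\rfloor
\qquad(k\ge d-1).
\end{equation}
The operator $\Psi$ maps $\cT^\circ$ into $\Z_p[[px]]$. Hence $R\Psi$ and $L\Psi$
are defined on $\cT$ and preserve $\cT^\circ$. For $f\in\cT^\circ$, the
coefficient of $x^j$ in $L\Psi f$ has valuation at least $j/2$.

Let $\cH$ be the space of polynomials of degree at most $d-2$, and let
$\Phi=R\Psi$ act on $\cH$. Put $\iota f(x)=f(1-x)$ and $\iota_0g(x)=g(-1-x)$.
Then $\iota D=-D\iota_0$, so $R\iota=\iota R$.

\begin{lemma}\label{lem:sym}
The operator $\Phi$ commutes with $\iota$.
\end{lemma}

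\begin{proof}
Let $f\in\Z_p[x]$. By \eqref{eq:tau} and $\iota\tau=(-1)^h\tau$, we have
$\tau\,\iota\Psi\iota f=(\eps p)^h\sum_{|l|<p/2}(f\tau)(px+2l)$. Therefore
\[
\tau\,(\iota\Psi\iota f-\Psi f)=\nabla\sum_{0<l<p/2}(\eps p)^h(f\tau)(px+2l).
\]
For $0<l<p/2$,
\[
(\eps p)^h\tau(px+2l)=\tau(x)W(px)^d\prod_{j=0}^{l-1}
\Bigl(\frac{px+2j}{px+2j+1}\Bigr)^d\in x^d\tau(x)\,\Z_p[[px]].
\]
So $\iota\Psi\iota f-\Psi f=Dg$ with $g\in\Z_p[[px]]$. Now apply $R$ and Lemma
\ref{lem:red}(i).
\end{proof}

Thus $\Phi$ preserves the span $\cH^-$ of $y,y^3,\dots,y^{d-3}$. For odd $i,j$
between $1$ and $d-3$, write $\Phi y^i=\sum_j\Phi_{ij}y^j$ and $e_i=L\Psi y^i$.
Then $\Phi_{ij}\in\Z_p$ and $e_i\in\cT^\circ$. From \eqref{eq:red} and
\eqref{eq:sums} we obtain the exact identity
\begin{equation}\label{eq:main}
\Sigma_{y^i}(pn)=\sum_j\Phi_{ij}\Sigma_{y^j}(n)+E_i(n),\qquad
E_i(n)=n^dc(n)^de_i(n).
\end{equation}
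Put $\nu_j=j$ for $j<h$, and $\nu_j=j+1$ for $j\ge h$.

\begin{lemma}\label{lem:div}
Let $p\ge\max(5,d-1)$. Fix an odd $i$ with $1\le i\le d-3$, and write
$\Psi y^i=\sum b_kp^kx^k$. There are $\gamma_j\in\F_p$ such that
\begin{equation}\label{eq:modp}
\sum_kb_kX^k\equiv\sum_{0<j<h,\ j\text{ odd}}\gamma_jX^j(1-X^{p-1})^{j-h} \mod p .
\end{equation}
So $p\mid b_k$ if $k$ is even or $h\le k<p$. Moreover,
\[
v(\Phi_{ij})\ge\nu_j,\qquad e_i\equiv b_{d-1}p^{d-1}/d \mod p^d\cT^\circ .
\]
In particular, $e_i\in p^d\cT^\circ$ when $p>d$.
\end{lemma}

\begin{proof}
Modulo $p$ we have $Q\equiv Q_p\equiv\eps X\theta_p(X)$, and $\theta_p$ satisfies
\eqref{eq:th1} over $\F_p$. So the left side of \eqref{eq:modp} reduces to
$(\eps X)^hY(X)$, where
\[
Y(X)=\sum_{a\in\F_p}(y^i\theta_p^h)(X+a).
\]
As $Y(X+1)=Y(X)$, it is a rational function of $X-X^p$. Its finite poles lie in
$\F_p$ and have order at most $h$. It vanishes at infinity, because $i-h<p-1$
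and $\sum_a(X+a)^k=0$ for $0\le k<p-1$. Hence $Y$ is a linear combination of the
$(X-X^p)^{j-h}$ with $0\le j<h$. Since $Y(-X)=(-1)^{h+1}Y(X)$, only odd $j$
occur. This proves \eqref{eq:modp}.

We have $h<p-1$. So by \eqref{eq:den}, $k-v(\Lambda_k)$ equals $k$ for $k\le d$
and is at least $d$ for $k\ge d$. The term $b_kp^kx^k$ contributes to $\Phi_{ij}$
only if $k\ge j$, and to $e_i$ only if $k\ge d-1$. Since $Lx^{d-1}=1/d$, the
remaining claims follow.
\end{proof}

Now take $d=4$ and $p>3$. Then $\Psi y=\Phi_{11}y+De_1$. Multiply by $\tau$ and
take residues, using \eqref{eq:tau} and \eqref{eq:res}. This gives
$p\Res(y\tau)=\Phi_{11}\Res(y\tau)$. As $\Res(y\tau)=2$, we get $\Phi_{11}=p$.
Therefore
\begin{equation}\label{eq:d4}
S_4(pn)=pS_4(n)+n^4c(n)^4e_1(n),\qquad e_1\in p^4\cT^\circ .
\end{equation}
Induction on $r$ now gives \eqref{eq:L1}.

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm:1}}
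Keep $d=4$. The nonconstant terms of $e_1$ come from the $b_kp^kx^k$ with
$k\ge4$. We have $p\mid b_4$ and $v(\Lambda_4)=0$, and $k-v(\Lambda_k)\ge5$ for
$k\ge5$. Hence $e_1(n)\equiv e_1(0)\bmod p^5n$. By \eqref{eq:d4}, it remains to
show that $e_1(0)=\frac72p^4\zeta_p(3)$.

We approximate $e_1$ by the rational functions
\begin{equation}\label{eq:gC}
g_M=\frac{Z_M}{x^3(x-M)t_m},\qquad Z_M(x)=F_{m'}(px)-pF_m(x).
\end{equation}
By Lemma \ref{lem:tel}, $\nabla Z_M=t_mf_M$, where
\[
f_M=\sum_{i=0}^{p-1}\bigl(2(px-2i)-1-pM\bigr)\frac{t_{m'}(px-2i)}{t_m(x)}-p(2x-1-M).
\]
By Lemma \ref{lem:lim}, $f_M\in\Z_p[[px]]$ and $f_M\to\Psi y-py$. By
\eqref{eq:shift}, $D_Mg_M=f_M$, where
\[
D_Mg=x^3(x-M)g(x)-(x-1)(x-1-M)^3g(x-2).
\]

We claim that $g_M$ has no pole in the disc $|x|<p$. The poles of $Z_M$ there are
simple and lie among $1,3,\dots,M-2$. These points are also poles of the
denominator in \eqref{eq:gC}. The zeros of that denominator are $0,2,\dots,2m$,
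each of order $3$. From $F_m=-x-\frac12x^3\sum_{j=1}^mj^{-2}+O(x^4)$ we get
\begin{equation}\label{eq:Z0}
Z_M=-\tfrac12p^3H(pM)x^3+O(x^4).
\end{equation}
The relation $Z_M(x)=Z_M(x-2)+t_mf_M$ now shows, step by step, that $Z_M$
vanishes to order at least $3$ at $2,4,\dots,2m$. This proves the claim.

For $D_M$ we have $\ell=3$ and $\lambda_j=2(j+2+M)$. Kummer's theorem on carries
gives, for $k\ge3$,
\[
v(\Lambda_{M,k})\le v\left((k-1)!\binom{M+k-1}{M}\right)
\le\frac k{p-1}+\frac{\ln k}{\ln p}.
\]
This bound does not depend on $M$. So Lemma \ref{lem:red} gives
$g_M=L_Mf_M\to e_1$. By \eqref{eq:Z0} and Lemma \ref{lem:harm},
\[
e_1(0)=\lim g_M(0)=\lim\frac{p^3H(pM)}{2M}=\frac72p^4\zeta_p(3).
\]
This proves Theorem \ref{thm:1}.

\subsection{Proof of Theorem \ref{thm:2}}
We need the trace and the determinant of $\Phi$ on $\cH^-$. The first lemma holds
for every even $d\ge4$ and every odd $p$.

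\begin{lemma}\label{lem:trace}
For $q=p^s$ we have $\tr(\Phi^s\mid\cH^-)=-\frac12(N_q+N_q')$.
\end{lemma}

\begin{proof}
Put $\Psi_0g(x)=p^d\omega_0(x)^dg(px)$. By \eqref{eq:sums},
$\Sigma_{\Psi Dg}(n)=\Sigma_{D\Psi_0g}(n)$ for all $n$. Hence $\Psi D=D\Psi_0$,
and so $\Phi^s=R\Psi^s$ on $\cH$.

The coefficient bounds of Section \ref{sec:3} show that $\Psi$, $\Psi_0$ and
$L\Psi$ are completely continuous on $\cT$. Such operators have traces, and
$\tr(AB)=\tr(BA)$ if $A$ is completely continuous and $B$ is continuous
\cite{Serre}. From $R=1-DL$ and Lemma \ref{lem:red}(i) we get
\begin{align*}
\tr(\Phi^s\mid\cH)&=\tr\Psi^s-\tr(L\Psi^sD)=\tr\Psi^s-\tr\Psi_0^s,\\
\tr(\iota\Phi^s\mid\cH)&=\tr(\iota\Psi^s)-\tr(L\iota\Psi^sD)
=\tr(\Psi^s\iota)+\tr(\Psi_0^s\iota_0).
\end{align*}
Here
\[
\Psi^sf(x)=\sum_{a=0}^{q-1}w_a(x)^df(qx-2a),\qquad \Psi_0^sg(x)=q^dw_0(x)^dg(qx).
\]
Let $x_0$ be the fixed point of $x\mapsto\pm qx+b$. The operator
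$f\mapsto w(x)f(\pm qx+b)$ is triangular in the basis $(x-x_0)^j$, so its trace
is $w(x_0)/(1\mp q)$.

By \eqref{eq:wrec}, $w_{q-1}(2)=qw_0(0)$. So $\tr\Psi_0^s$ cancels the term
$a=q-1$ of $\tr\Psi^s$, and $\tr(\Phi^s\mid\cH)=-N_q$. Next,
$w_q(\frac{2q+1}{q+1})=-qw_0(\frac{-1}{q+1})$. So $\tr(\Psi_0^s\iota_0)$ supplies
the term $a=q$ of $N_q'$, and $\tr(\iota\Phi^s\mid\cH)=N_q'$. The projection onto
$\cH^-$ is $\frac12(1-\iota)$, and the lemma follows.
\end{proof}

For the rest of this subsection let $d=6$ and $p>3$. Lemma \ref{lem:div} gives
$p^4\mid\Phi_{13}$, $p^4\mid\Phi_{33}$ and $e_i\in p^5\cT^\circ$. By
\eqref{eq:main} with $n=1$ and Long's congruence \eqref{eq:L2},
\[
\Phi_{11}+\Phi_{33}\equiv S_6(p)\equiv pa_p \mod p^4 .
\]
Deligne's bound \cite{Deligne} says that $|a_p|\le2p^{3/2}$. By Lemmas
\ref{lem:gauss} and \ref{lem:trace}, $2(\Phi_{11}+\Phi_{33}-pa_p)$ is then an
integer of absolute value at most $2p^3+4p^{5/2}<p^4$. Hence
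\begin{equation}\label{eq:tr6}
\Phi_{11}+\Phi_{33}=pa_p .
\end{equation}

\begin{lemma}\label{lem:det}
We have $\Phi_{11}\Phi_{33}-\Phi_{13}\Phi_{31}=p^5$.
\end{lemma}

\begin{proof}
For $F,G$ analytic on $\cA$ put
\[
[F,G]=\Res\bigl(F(x-1)\nabla G(x)\bigr)=\Res\bigl(F(x-1)G(x)-F(x)G(x-1)\bigr).
\]
This form is alternating, so it depends only on $\nabla F$ and $\nabla G$.

Let $f,g\in\cH^-$. The functions $f\tau$ and $g\tau$ are invariant under $\iota$,
so their residues vanish. By Lemma \ref{lem:prim} they equal $\nabla F$ and
$\nabla G$ with $F,G\in\cO$. Thus $\langle f,g\rangle=[F,G]$ is an alternating
form on $\cH^-$. For $f=y^3$ and $g=y$ we have $F=4x+O(1)$ and
$g\tau=2x^{-2}+O(x^{-3})$ at infinity, so $\langle y^3,y\rangle=8$. It therefore
suffices to prove that $\langle\Phi f,\Phi g\rangle=p^5\langle f,g\rangle$.

Put $F^*(x)=(\eps p)^3F(px)$, and define $G^*$ likewise. By \eqref{eq:tau},
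\[
\nabla F^*=\tau\,\Psi f=\tau\,\Phi f+\nabla(x^6\tau\,L\Psi f).
\]
Suppose that $\xi_1,\xi_2$ are power series converging on $|x|<p^{1/2}$, and that
$\nabla G_2=\tau\xi_2$. Then \eqref{eq:th1} gives
$[x^6\tau\xi_1,G_2]=\Res\bigl(\xi_1(x-1)\xi_2(x)\bigr)=0$. Hence
\[
\langle\Phi f,\Phi g\rangle=[F^*,G^*]
=p^6\sum_{i=0}^{p-1}\Res\bigl(F(px-p)\,(g\tau)(px-2i)\bigr).
\]
On the other hand, \eqref{eq:res} gives
\[
\langle f,g\rangle=p\sum_{i=0}^{p-1}\Res\bigl(F(px-2i-1)\,(g\tau)(px-2i)\bigr).
\]
We show that the two sums agree term by term. Up to sign, $F(px-p)-F(px-2i-1)$ is
the sum of $(f\tau)(px-b)$ over the odd $b$ with $2i<b<p$ or $p\le b<2i$. By
\eqref{eq:th1}, $\theta(px-b)\theta(px-2i)$ is a product of factors
$(px-j)^{\pm2}$ with $\min(b,2i)<j\le\max(b,2i)$. No such $j$ is divisible by
$p$. So $(f\tau)(px-b)\,(g\tau)(px-2i)$ is a power series in $x$, and its residue
is $0$.
\end{proof}

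Apply \eqref{eq:main} twice and use the Cayley--Hamilton theorem. With
\eqref{eq:tr6} and Lemma \ref{lem:det}, this gives
\begin{equation}\label{eq:CH}
S_6(p^2n)-pa_pS_6(pn)+p^5S_6(n)
=E_1(pn)+n^6c(n)^6\bigl(\Phi_{13}e_3(n)-\Phi_{33}e_1(n)\bigr).
\end{equation}
By Lemma \ref{lem:div}, the right side is divisible by $p^{10}n^6$ if $p>5$, and
by $5^9n^6$ if $p=5$. Replacing $n$ by $np^{r-2}$ proves \eqref{eq:three} and its
version for $p=5$ when $r\ge2$. For $r=1$ it is enough to note that
\[
S_6(pn)\equiv\Phi_{11}S_6(n)\equiv pa_pS_6(n) \mod p^4.
\]

Now put $\Delta_r=S_6(p^r)-p^ra_{p^r}$. Then $\Delta_0=0$ and $p^4\mid\Delta_1$.
For $r\ge2$, the Hecke relation $a_{p^r}=a_pa_{p^{r-1}}-p^3a_{p^{r-2}}$ gives
\[
\Delta_r\equiv pa_p\Delta_{r-1}-p^5\Delta_{r-2} \mod p^{6r-3}.
\]
Since $6r-3\ge r+3$, induction proves \eqref{eq:Lconj}.

It remains to find the exact valuations for $p=5$ and $p=7$. In \eqref{eq:CH} we
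have $p^{11}n^6\mid E_1(pn)$, and $c(p^{r-2})$ is a unit. So it suffices to show
that $\Phi_{13}e_3(n)-\Phi_{33}e_1(n)$ has valuation $9$ for $p=5$ and $10$ for
$p=7$.

For $p=5$, \eqref{eq:modp} gives $b_5\equiv2b_1\bmod5$. Also
$\Phi_{i1}\equiv5b_1/2\bmod25$. Hence $e_i\equiv\frac23\,5^4\Phi_{i1}\bmod5^6$,
and Lemma \ref{lem:det} gives
\[
\Phi_{13}e_3-\Phi_{33}e_1\equiv-\tfrac23\,5^9 \mod 5^{10}.
\]

For $p=7$ we have $7\mid b_6$, and $k-v(\Lambda_k)\ge7$ for $k\ge7$. So $e_i$ is
constant modulo $7^7$, and
\[
\Psi y^i\equiv\Phi_{i1}y+\Phi_{i3}y^3+e_i(0)\bigl(x^6-(x-1)^6\bigr) \mod 7^7 .
\]
Write $z_x$ for the value of $\Psi y^i$ at $x$. It follows that
\[
z_2-3z_1\equiv24\Phi_{i3}+60e_i(0),\qquad z_3-5z_2+10z_1\equiv360e_i(0) \mod 7^7.
\]
By Lemma \ref{lem:W}, $W(7)=\frac5{16}$, $W(14)=-\frac{1024}{429}$ and
$W(21)=\frac{46189}{131072}$. So $z_1,z_2,z_3$ are sums of seven explicit
rational numbers. Their residues modulo $7^7$ are
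\[
\begin{array}{c|ccc}
 &z_1&z_2&z_3\\ \hline
i=1&537992&619962&543466\\
i=3&470197&685489&254912
\end{array}
\]
These give $\Phi_{13}\equiv\Phi_{33}\equiv2\cdot7^4\bmod7^5$, together with
$e_1\equiv7^6$ and $e_3\equiv2\cdot7^6\bmod7^7$. Thus
$\Phi_{13}e_3-\Phi_{33}e_1\equiv2\cdot7^{10}\bmod7^{11}$, and Theorem \ref{thm:2}
is proved.

\subsection{Proof of Theorem \ref{thm:3}}
In this subsection we take
\[
Dg=x^3g(x)-4(x-1)^3g(x-2).
\]
Here $\ell=3$ and $\lambda_j=-3$, so every $\Lambda_k$ is a unit. Since
$J(n)=\sum_{x=1,3,\dots,n}(3x-2)2^{1-x}c(x)^3$, formula \eqref{eq:omega} gives
\begin{equation}\label{eq:Jf}
J(pn)-\eps pJ(n)=\sum_{x=1,3,\dots,n}f(x)2^{1-x}c(x)^3,
\end{equation}
where
\[
f(x)=2^{(1-p)x}\sum_{i=0}^{p-1}4^i\omega_i(x)^3\bigl(3(px-2i)-2\bigr)-\eps p(3x-2).
\]
The coefficients of $f=\sum f_kx^k$ satisfy $v(f_k)\ge k-v(k!)$. Put $e=Lf$.

\begin{lemma}\label{lem:J}
We have $f=De$, $e(0)=0$ and $e'(0)=\frac78\eps p^4\zeta_p(3)$.
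\end{lemma}

\begin{proof}
Put $\cD g=xg(x)-4(x-1)g(x-2)$. For a polynomial $g$ we have
\[
\cD\bigl(pV(x)g(px)\bigr)=2^{(1-p)x}\sum_{i=0}^{p-1}4^i\omega_i(x)\,(\cD g)(px-2i).
\]
To see this, take an odd $x\ge3$ and multiply by $2^{1-x}c(x)$. Both sides become
$\xi(px)-\xi(px-2p)$, where $\xi(x)=x2^{1-x}c(x)g(x)$. Now let
\begin{equation}\label{eq:gJ}
g_M=\frac{Z_M}{x^2\Pi_m^2},\qquad Z_M(x)=\eps pU_m(x)-pV(x)U_{m'}(px).
\end{equation}
By Lemma \ref{lem:tel}, $\cD Z_M=\Pi_m^2f_M$, where
\begin{multline*}
f_M=2^{(1-p)x}\sum_{i=0}^{p-1}4^i\omega_i(x)\frac{\Pi_{m'}(px-2i)^2}{\Pi_m(x)^2}
\bigl(3(px-2i)-2-2pM\bigr)\\ -\eps p(3x-2-2M).
\end{multline*}
By Lemma \ref{lem:lim}, $f_M\to f$, and the coefficient of $x^k$ in $f_M$ has
valuation at least $k-v(k!)$. By \eqref{eq:shift}, $D_Mg_M=f_M$, where
\[
D_Mg=x^3g(x)-4(x-1)(x-1-M)^2g(x-2).
\]
This operator also has $\ell=3$ and $\lambda_j=-3$.

We have $U_m=1+\frac14x^2\sum_{j=1}^mj^{-2}+O(x^3)$. With Lemma \ref{lem:W}(iii),
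this gives
\[
Z_M=-\tfrac14\eps p^3H(pM)x^2+O(x^3).
\]
The relation $xZ_M(x)=4(x-1)Z_M(x-2)+\Pi_m^2f_M$ then shows that $Z_M$ also
vanishes to order at least $2$ at $2,4,\dots,2m$. Hence $g_M\in\cT$. By Lemma
\ref{lem:red}, $Rf=\lim R_Mf_M=0$, and $g_M=L_Mf_M\to e$ in the norm of $\cT$. So
$f=De$. Also $g_M(0)=-\frac14\eps p^3H(pM)\to0$, so $e(0)=0$.

Finally, $U_m(2M)=\frac12\binom{2M}M$ and $U_{m'}(2pM)=\frac12\binom{2pM}{pM}$ by
the Chu--Vandermonde sum. Lemma \ref{lem:W}(iii) therefore gives $g_M(2M)=0$. By
Lemma \ref{lem:harm},
\[
e'(0)=\lim\frac{g_M(2M)-g_M(0)}{2M}=\lim\frac{\eps p^3H(pM)}{8M}
=\frac78\eps p^4\zeta_p(3).\qedhere
\]
\end{proof}

By Lemma \ref{lem:J} and \eqref{eq:rec}, the sum in \eqref{eq:Jf} telescopes:
\begin{equation}\label{eq:Jexact}
J(pn)=\eps pJ(n)+n^3\,2^{1-n}c(n)^3e(n).
\end{equation}
The terms of $e$ of degree at least $2$ come from the $f_k$ with $k\ge5$. For
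these $k$ we have $k-v(k!)\ge5$, unless $k=p=5$. In that case the only
contribution to $f_5$ not visibly divisible by $5^5$ is
$-(f_0-10)(\log16)^5/5!$. But $e\in5\cT^\circ$ and $f=De$, so $5\mid f_0$. Thus
$p^5\mid f_k$ for all $k\ge5$ in every case. It follows that
\[
e(n)\equiv\tfrac78\eps p^4\zeta_p(3)\,n \mod p^5n^2,
\]
and \eqref{eq:Jexact} gives Theorem \ref{thm:3}.

\subsection{Proof of Theorem \ref{thm:4}}
Return to the notation of Section \ref{sec:3}, and let $\Phi$ now denote the
matrix $(\Phi_{ij})$ of size $h-1$. Define
\[
\det(T-\Phi)=\sum_{l=0}^{h-1}\sigma_lT^{h-1-l}.
\]
By Lemmas \ref{lem:gauss} and \ref{lem:trace}, the power sums of the eigenvalues
are given by Gauss sums and lie in $\frac12\Z$. Newton's identities show that
$\sigma_l\in\Q$. At every finite place of $\Q$, the series
$\sum_s\tr(\Phi^s)T^s$ converges on the open unit disc. Its poles are the
reciprocals of the nonzero eigenvalues, so the eigenvalues are algebraic
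integers. Hence $\sigma_l\in\Z$.

Put $C_a=\sum_{l\le a}\sigma_l\Phi^{a-l}$. Then $\sum_{a=0}^{h-2}C_aT^{h-2-a}$ is
the adjugate of $T-\Phi$. Iterating \eqref{eq:main} and using the
Cayley--Hamilton theorem, we find
\[
\sum_{l=0}^{h-1}\sigma_lS_d(np^{r-l})
=\sum_{a=0}^{h-2}\sum_j(C_a)_{1j}\,E_j(np^{r-1-a}).
\]
Every term on the right is divisible by $p^{d(r-h+1)}$. This settles the case
$p<d$.

Let $p>d$. By Lemma \ref{lem:div}, $E_j(np^{r-1-a})$ is divisible by
$p^{d(r-a)}$. The first row of the adjugate consists of minors that omit the
first column. So $(C_a)_{1j}$ is a signed sum of products of $a$ entries of
$\Phi$, taken from distinct columns among those indexed by $3,5,\dots,d-3$. By
Lemma \ref{lem:div} again, each term on the right has valuation at least
\[
dr-\sum_{j=3,5,\dots,d-3}(d-\nu_j)=dr-h(h-2)+\Bigl\lfloor\frac{h-1}2\Bigr\rfloor .
\]
This proves Theorem \ref{thm:4}.

\begin{rem}
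The identities \eqref{eq:d4} and \eqref{eq:Jexact} are exact, and their error
series are the limits of the explicit functions \eqref{eq:gC} and \eqref{eq:gJ}.
We have a closed form only for the leading coefficient of each series.
\end{rem}

\begin{rem}
For $d=4$ and $d=6$, Theorems \ref{thm:1} and \ref{thm:2} show that the value of
$\delta$ for $p>d$ cannot be lowered uniformly in $p$. For $d\ge8$ we do not
claim that $\delta$, or the order of the recurrence, is the smallest possible.
\end{rem}

\end{document}
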